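\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\dd}{\text{d}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Db}{\Delta^{2(b)}_{\mathcal R}}
\newcommand{\Ds}{\Delta^{2(s)}_{\mathcal R}}
\newcommand{\Dr}{\Delta^{2(r)}_{\mathcal R}}
\allowdisplaybreaks

\begin{document}

\title{Adiabatic regularization of power spectrum in single-field inflation:\\ a model-independent criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We express the adiabatic subtraction term of single-field inflation exactly in terms of the frozen ``bare'' power spectrum and one integration constant that drops out at late times. No Lagrangian is specified and no slow-roll expansion is made. For spectra with three bounded logarithmic derivatives and an asymptotic index inside $-2<n_s<4$, we prove that the regularized spectrum tends to the ``bare'' one if and only if the latter tends to zero at large wavenumber. Where the spectrum is nearly flat, the subtraction term for superhorizon modes equals the ``bare'' power of the mode then leaving the sound horizon, with a relative error that does not accumulate with the number of $e$-folds. An exactly flat spectrum is cancelled completely in every model that produces it. The decay of the subtraction term found in earlier studies is thus due to the red tilt, and the suggestion of Alinea and Kubota that scale invariance alone might ensure it is settled in the negative.
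\begin{description}
\item[PACS numbers]{98.80.Cq, 98.80.Qc, 11.10.Gh}
\end{description}
\end{abstract}

\maketitle

\section{\label{intro}Introduction}

Cosmic inflation \cite{Inflation} accounts for the homogeneity and flatness of the Universe and traces its structure back to vacuum fluctuations \cite{Mukhanov}. Its main point of contact with observation is the power spectrum of the curvature perturbation $\mathcal R$. It is therefore important to know when this quantity survives renormalization.

The issue arises from the coincidence limit of the two-point function,
\begin{align}
	\langle \mathcal R^2\rangle=\int\frac{\dd k}{k}\,\Db,
	\qquad
	\Db=\frac{k^3}{2\pi^2}|\mathcal R_k|^2,
\end{align}
which diverges at large $k$. \textit{Adiabatic regularization} \cite{Adiabatic} removes from the ``bare'' spectrum $\Db$ its expansion through second adiabatic order, leaving
\begin{align}
	\Dr=\Db-\Ds .
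\end{align}
Parker \cite{Parker} observed that the subtraction is large at horizon crossing, and that it cancels the spectrum of a massless field in de Sitter space altogether (see also Ref.~\cite{Agullo}). Its relevance to superhorizon modes has been disputed \cite{Critics}, and prescriptions that leave these modes alone have been constructed \cite{Markkanen,Ferreiro}.

Urakawa and Starobinsky \cite{Urakawa} kept the original prescription and found that in canonical slow-roll inflation $\Ds$ decays after horizon crossing. This \textit{null effect} was extended to a varying speed of sound \cite{AKNN}, to nonminimal coupling \cite{Alinea}, and by Alinea and Kubota \cite{AK} to both together. The last work assumes slow roll, a large-field scenario, and a near scale-invariant condition on the speed of sound. Reference \cite{Alinea} asks for general conditions that guarantee the null effect, and Ref.~\cite{AK} suggests that scale invariance alone might be such a condition.

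Two more recent studies are the closest to ours. Pla and Stefanek \cite{Pla} showed that for constant slow-roll parameters the subtraction term falls as $e^{-(1-n_s)N}$ with the number of $e$-folds $N$, and they followed it through a transition to a decelerating era. Dur\'an Romero \textit{et al.} \cite{Duran} found a much faster decay in a different scheme, at first order in slow roll. All these calculations start from a restricted class of backgrounds. To our knowledge, no necessary and sufficient condition is known outside such classes.

In this work we start from the spectrum. Let $\cP(k)$ be the frozen value of $\Db$, and let $r$ be the comoving distance that sound has yet to travel. Under mild regularity conditions on $\cP$, we prove that the null effect holds if and only if $\cP(k)\to0$ as $k\to\infty$. Where $\cP$ is nearly flat, we prove that
\begin{align}
	\label{preview}
	\Ds(k,r)\simeq(1+k^2r^2)\,\cP(1/r),
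\end{align}
with an error bound. No parameter of the background is assumed to be small or slowly varying.

Several of our tools are borrowed. The link between $\cP$ and the Jost function is due to Habib, Heitmann, and Jungman \cite{Habib}. It has been used for numerical and Born-level reconstruction of the background \cite{Mastache}, and a perturbative inverse formula is given in Ref.~\cite{Joy}. The minimum principle below belongs to the theory of Krein and de Branges \cite{Krein}, extended to singular strings by Kotani \cite{Kotani}; we prove the version we need. Related results are the Tauberian theorems for such strings \cite{Kasahara}, the solution of inverse spectral problems by truncated Toeplitz operators \cite{Toeplitz}, and the localization of Christoffel functions \cite{MNT}. The subtraction term requires pointwise control of a \textit{second derivative} of the background. We obtain it by rescaling the minimum principle so that every time derivative acts on $\cP$.

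The paper has four further parts. \textbf{Sec.~\ref{setUp}} specifies the class of theories. In \textbf{Sec.~\ref{bare}} we recover the background from the ``bare'' spectrum and work out what exact and near scale invariance imply for it. In \textbf{Sec.~\ref{reg}} we derive the subtraction term and prove the two results above. \textbf{Sec.~\ref{conclude}} discusses their scope and what remains open.

\section{\label{setUp}Set up: General Single-Field Inflation without Slow Roll}

We consider any theory whose quadratic action is
\begin{align}
	S^{(2)}=\frac12\int\dd\tau\,\dd^3x\;z^2
	\big[(\partial_\tau\mathcal R)^2-c_s^2(\nabla\mathcal R)^2\big],
\end{align}
with $z$ and $c_s$ positive $C^2$ functions of the conformal time $\tau$. The model of Ref.~\cite{AK} has this form, with $z$ and $c_s$ the Einstein-frame quantities. So do the scalar and tensor sectors of Horndeski inflation \cite{KYY}.

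Let $\tau_f$ be the final time. It may be the end of inflation or the future boundary of an inflationary phase that never ends. As in Ref.~\cite{Khoury}, we absorb the speed of sound by defining
\begin{align}
	r\equiv\int_\tau^{\tau_f}c_s\,\dd\tilde\tau,
	\quad
	q\equiv z\sqrt{c_s},
	\quad
	V\equiv\frac{q''}{q}.
\end{align}
A prime denotes $\dd/\dd r$ and a dot denotes $\dd/\dd\ln r$. We take $r$ to cover $(0,\infty)$, with late times at $r\to0$. The Mukhanov--Sasaki equation is
\begin{align}
	\label{MS}
	(q^2\mathcal R_k')'+k^2q^2\mathcal R_k=0,
\end{align}
or $u''+(k^2-V)u=0$ for $u=q\mathcal R_k$.

We make two qualitative assumptions on the background, which ensure that a frozen spectrum exists. The first is
\begin{align}
	\label{B1}
	\int_1^\infty|V|\,\dd r<\infty .
\end{align}
It provides the Jost solution $u=f_k(r)\sim e^{ikr}$ as $r\to\infty$, and hence the Bunch--Davies mode $\mathcal R_k=g_k/\sqrt{2k}$, where $g_k\equiv f_k/q$. We use the following standard facts \cite{Chadan}. At fixed $r$, both $f_k$ and $f_k'$ are analytic for $\im k>0$ and continuous up to real $k\ne0$. As $|k|\to\infty$ in the closed upper half plane,
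\begin{align}
	\label{jostAsym}
	e^{-ikr}f_k=1+O(|k|^{-1}),
	\quad
	e^{-ikr}f_k'=ik+O(1).
\end{align}

The second assumption is that
\begin{align}
	\label{B2}
	s(r)\equiv\int_0^r\frac{\dd\tilde r}{q^2}<\infty,
	\quad
	\mu(r)\equiv\int_0^r q^2s\,\dd\tilde r<\infty .
\end{align}
Here $s$ is the decaying superhorizon solution, and $\mu<\infty$ says that the first gradient correction to a constant $\mathcal R$ converges. This holds whenever $q$ has a finite positive limit at $\tau_f$, and for $q\propto r^{1/2-\nu}$ with any $\nu>0$.

Below, $C$ denotes a positive constant that may change from line to line. We write $U\asymp W$ if $C^{-1}\le U/W\le C$.

\section{\label{bare}The ``Bare'' Power Spectrum, Scale Invariance, and the Background}

\subsection{``Bare'' Power Spectrum}

The decaying solution of (\ref{MS}) at wavenumber $k$ is defined by
\begin{align}
	\label{volterra}
	D_k(r)=s(r)-k^2\int_0^r[s(r)-s(\tilde r)]\,q^2D_k\,\dd\tilde r .
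\end{align}
Iteration shows that $D_k$ is even and entire in $k$, that $q^2D_k'\to1$ as $r\to0$, and that
\begin{align}
	\label{Dbound}
	|D_k/s-1|\le e^{|k|^2\mu}-1 .
\end{align}
The Wronskian $J(k)\equiv q^2(g_kD_k'-g_k'D_k)$ does not depend on $r$. Integrating $(g_k/D_k)'=-Js'/D_k^2$ with the help of (\ref{Dbound}) gives $g_k\to J(k)$ as $r\to0$. Every mode therefore freezes, and
\begin{align}
	\label{frozen}
	\cP(k)\equiv\lim_{r\to0}\Db(k,r)=\frac{k^2|J(k)|^2}{4\pi^2}.
\end{align}
For real $k\neq0$ we have $J(-k)=\overline{J(k)}$ and
\begin{align}
	\label{decomp}
	2ikD_k=J(-k)\,g_k-J(k)\,g_{-k},
\end{align}
so $\cP$ never vanishes.

Let $n_j\equiv\dd^j\ln\cP/\dd(\ln k)^j$. Thus $n_1=n_s-1$ is the tilt, $n_2$ is the running, and $n_3$ is the running of the running. Our conditions on the spectrum are the following.
\begin{itemize}
\item[(S1)] $n_1$ is continuous, and $|n_1|\le b<3$ for all sufficiently small and all sufficiently large $k$.
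\item[(S2)] $n_2$ and $n_3$ are continuous and bounded.
\end{itemize}
They allow features of any size over a finite range of scales. We assume (S1) from now on and invoke (S2) when it is needed. By (S1) there is a constant $A$ such that, for all $k,x>0$,
\begin{align}
	\label{ratio}
	A^{-1}x_+^{-b}\le\frac{\cP(xk)}{\cP(k)}\le Ax_+^{b},
	\quad
	x_+\equiv\max(x,1/x).
\end{align}

To relate $\cP$ to the background, we introduce a measure on $k>0$ and, at fixed $r$, an even entire function:
\begin{align}
	\dd\sigma&\equiv\frac{k^4\,\dd k}{2\pi^3\cP(k)}
	=\frac{2k^2\,\dd k}{\pi|J|^2},
	\\
	\label{kernel}
	\cK(k)&\equiv\int_0^rq^2sD_k\,\dd\tilde r
	=\frac{D_k-sq^2D_k'}{k^2}.
\end{align}
The last equality follows from (\ref{MS}). We also put
\begin{align}
	K(r)\equiv\cK(0)=\int_0^rq^2s^2\,\dd\tilde r .
\end{align}
Let $\cB_h$ be the space of even entire functions $F\in L^2(\sigma)$ that are real on the real axis and obey $|F(k)|\le C(1+|k|)^ne^{h|\im k|}$ for some $C$ and $n$. We shall show in three steps that integration against $\cK\,\dd\sigma$ evaluates any $F\in\cB_r$ at the origin.

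Two forms of the Herglotz theorem \cite{Koosis} are needed. A nonnegative harmonic function on $\im k>0$, continuous up to the real axis, is the Poisson integral of its boundary values plus $h\im k$, with $h\ge0$. An analytic function with positive imaginary part there can be written as
\begin{align}
	\label{herglotz}
	m(k)=c_0+c_1k+\int\frac{1+xk}{x-k}\,\dd\gamma(x),
\end{align}
where $\gamma$ is a finite positive measure and $\gamma(\{0\})=\lim_{y\downarrow0}y\im m(iy)$.

We also fix a cutoff $\chi$, the Fourier transform of a smooth even probability density supported in $[-1,1]$. It satisfies $\chi(0)=1$, $|\chi|\le1$ on the real axis, and $|\chi(x)|\le C_n(1+|x|)^{-n}e^{|\im x|}$ for every $n$.

\medskip
\textit{Signs in the Upper Half Plane.} For $\im k>0$, multiplying (\ref{MS}) by the conjugate solution and integrating gives
\begin{align}
	\im(\bar kq^2D_k'\bar D_k)
	&=-\im k\int_0^r q^2\big(|D_k'|^2+|kD_k|^2\big)\dd\tilde r,
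	\nonumber\\
	\label{signs}
	\im(\bar kq^2g_k'\bar g_k)
	&=\im k\int_r^\infty q^2\big(|g_k'|^2+|kg_k|^2\big)\dd\tilde r.
\end{align}
There is no boundary term at infinity, because $f_k$ and $f_k'$ decay exponentially and $p\equiv q'/q$ is bounded there. To see the latter, let $I=\int_1^rp^2\dd\tilde r$. Since $p'+p^2=V$, the sum $p+I$ is bounded. If $I$ were unbounded we would eventually have $I'\ge I^2/4$, and $I$ would diverge at finite $r$.

By (\ref{signs}), $D_k$ and $g_k$ have no zeros for $\im k>0$, and $(D_k'/D_k-g_k'/g_k)/k$ has negative imaginary part. Hence $J$ has no zeros there, and
\begin{align}
	m(k)\equiv k\,g_kD_k/J(k)
\end{align}
has positive imaginary part. At $k=iy$ we have $g_k'/g_k<0$, so $|m(iy)|\le yD_k/(q^2D_k')\to0$ as $y\to0$. Thus $\gamma(\{0\})=0$ in (\ref{herglotz}).

The kernel in (\ref{herglotz}) equals $k+(1+k^2)/(x-k)$. The area integral $\rho^{-1}\int_{|k|<\rho}\dd^2k/|x-k|$ is at most $2\pi$, and it tends to zero with $\rho$ for $x\ne0$. By dominated convergence, the integral of $|m|$ over the upper half disc of radius $\rho$ is $o(\rho)$. There are consequently radii $\rho_j\to0$ for which
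\begin{align}
	\label{arcs}
	\int_{|k|=\rho_j,\ \im k>0}|m(k)|\,|\dd k|\to0 .
\end{align}

\medskip
\textit{Growth at Large Wavenumber.} Let $E(k)\equiv D_k'-ikD_k$ and $\mathcal N^2\equiv|D_k'|^2+|kD_k|^2$. By (\ref{signs}), $0<\mathcal N\le|E|\le\sqrt2\,\mathcal N$ for $\im k\ge0$, and $|E|=\mathcal N$ on the real axis. Then (\ref{jostAsym}) gives
\begin{align}
	\label{JE}
	J(k)=q\,e^{ikr}E(k)\big[1+O(|k|^{-1})\big].
\end{align}
With (\ref{frozen}) and (\ref{ratio}), this implies $C^{-1}|k+i|^{-3}\le|E|\le C|k+i|^3$ for real $k$.

Next, $\mathcal N$ is nondecreasing in $\im k\ge0$ at fixed $\operatorname{Re}k$. Indeed, consider the solution with $D=0$ and $q^2D'=1$ at a point $\varepsilon\in(0,r)$. Its value and derivative at $r$ are entire functions of $k^2$ of order at most $1/2$, whose zeros are positive Sturm--Liouville eigenvalues. Each is therefore a multiple of a product $\prod_n(1-k^2/k_n^2)$ with real $k_n$, and the modulus of every factor increases with $\im k$. The property survives the limit $\varepsilon\to0$, by dominated convergence in the iteration of (\ref{volterra}).

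It follows that $\ln(C|E||k+i|^3)$ is nonnegative and harmonic in the upper half plane. Its boundary values are at most $\ln(C^2|k+i|^6)$, which is its own Poisson integral. The Herglotz theorem now gives an $h=h(r)\ge0$ with
\begin{align}
	\label{growth}
	C^{-1}|k+i|^{-3}\le|E(k)|\,e^{-h\im k}\le C|k+i|^3 .
\end{align}
Since $J$ does not depend on $r$, Eq.~(\ref{JE}) forces $h(r)=r+h_0$ with a constant $h_0\ge0$. Also $\cK=O(|E|/|k|^2)$ at large $|k|$, so $\cK^2\dd\sigma=O(\dd k/k^2)$ and $\cK\in\cB_h$.

\medskip
\textit{The Contour Integral.} Define
\begin{align}
	\label{Phi}
	\Phi(k)\equiv\frac{g_k-sq^2g_k'}{kJ(k)}
	=\frac{s}{kD_k}+\frac{\cK(k)\,m(k)}{D_k^2},
\end{align}
where the second form follows from the definition of $J$. Equations (\ref{decomp}) and (\ref{kernel}) give $i\pi\,\cK\,\dd\sigma=[\Phi(k)+\Phi(-k)]\dd k$. For $F\in\cB_h$ we then have
\begin{align}
	\int F\cK\,\dd\sigma
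	=\lim_{j\to\infty}\frac1{i\pi}\int_{k\in\mathbb R,\ |k|>\rho_j}F\,\Phi\,\dd k .
\end{align}
Suppose first that $Fe^{-h|\im k|}$ decreases faster than any power. Since $\Phi=O(|k|^3e^{-h\im k})$ by (\ref{JE}) and (\ref{growth}), the contour can be closed in the upper half plane, leaving only the small semicircle. On it, the first term of (\ref{Phi}) is $1/k+O(k)$ and the second drops out by (\ref{arcs}). Hence
\begin{align}
	\label{reproduce}
	\int F\cK\,\dd\sigma=F(0).
\end{align}
For a general $F\in\cB_h$, apply this to $F((1-\eta)k)\chi(\eta hk)$. As $\eta\downarrow0$ these functions converge to $F$ pointwise, and by (\ref{ratio}) they stay bounded in $L^2(\sigma)$. They therefore converge weakly, and (\ref{reproduce}) holds on all of $\cB_h$.

In particular $\int\cK^2\dd\sigma=K$. The Cauchy--Schwarz inequality then gives $F(0)^2\le K\int F^2\dd\sigma$, with equality for $F=\cK$. If $h_0$ were positive, we could insert the fixed function $\chi(h_0k)$ at every $r$, contradicting $K\le s\mu\to0$. So $h=r$, and we arrive at the minimum principle
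\begin{align}
	\label{minimum}
	\frac1{K(r)}=\min_{F\in\cB_r,\ F(0)=1}\ \int_0^\infty
	\frac{F(k)^2\,k^4\,\dd k}{2\pi^3\,\cP(k)} .
\end{align}
The left side involves only the background, and the right side only the ``bare'' spectrum.

\subsection{Scale Invariance and the Background}

We now substitute $x=kr$ and define
\begin{align}
	Q\equiv\frac{45K}{4\pi^2r^5},
	\quad
	\dd\omega\equiv\frac{2x^4\dd x}{45\pi},
	\quad
	w(x)\equiv\frac{\cP(1/r)}{\cP(x/r)} .
\end{align}
By (\ref{ratio}), the rescaled trial functions form the same space $\cB\equiv\cB_1$ at every time. Equation (\ref{minimum}) becomes
\begin{align}
	\label{scaled}
	\Lambda\equiv\frac{\cP(1/r)}{Q(r)}
	=\min_{F\in\cB,\ F(0)=1}\int F^2w\,\dd\omega .
\end{align}
The function $\psi\equiv qs$ satisfies $\psi^2=K'$ and $\psi''=V\psi$. In terms of $Y\equiv Q+\dot Q/5$, these relations read
\begin{align}
	\label{psi}
	\psi^2&=\frac{4\pi^2}{9}\,r^4\,Y,
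	\\
	\label{potential}
	\frac{r^2V}{2}&=1+\frac{3\dot Y}{4Y}+\frac{\ddot Y}{4Y}-\frac{\dot Y^2}{8Y^2}.
\end{align}

\medskip
\textit{Exact Scale Invariance.} For the de Sitter background $q=1/r$ one finds $\cP=Q=1/4\pi^2$, and the minimizer $\cK/K$ is
\begin{align}
	F_0(x)=\frac{15j_2(x)}{x^2},
	\qquad
	\int F_0^2\,\dd\omega=1,
\end{align}
with $j_2$ the spherical Bessel function. Any other background with constant $\cP$ has the same weight $w=1$. Hence $Q=Y=\cP$, and (\ref{potential}) gives
\begin{align}
	\label{rigid}
	\cP=\text{const}\quad\Longrightarrow\quad V=2/r^2 .
\end{align}
Starobinsky \cite{Starobinsky} used this $V$ to construct a canonical model with a flat spectrum, and left aside whether other choices exist. Under (\ref{B1}) and (\ref{B2}) there are none, as one also expects from the uniqueness theorem for strings \cite{Kotani}.

\medskip
\textit{General Spectra.} We first bound $Q$. For $0<\eta\le1/2$ let
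\begin{align}
	F_\pm(x)\equiv F_0\big((1\pm\eta)x\big)\,\chi(\eta x).
\end{align}
The function $F_-$ is admissible in (\ref{scaled}). For any $F\in\cB$, we may also apply (\ref{reproduce}) for de Sitter space at $r=1+\eta$ to $F(x)\chi(\eta x)$. This yields
\begin{align}
	\label{dual}
	F(0)=(1+\eta)^5\int FF_+\,\dd\omega .
\end{align}
Using $F_-$ for an upper bound and Cauchy--Schwarz in (\ref{dual}) for a lower bound, we obtain
\begin{align}
	\label{sandwich}
	\frac{(1+\eta)^{-10}}{\int F_+^2w^{-1}\dd\omega}
	\le\Lambda\le\int F_-^2w\,\dd\omega .
\end{align}
At $\eta=1/2$ both integrals are bounded in terms of $A$ and $b$. Thus, at all times,
\begin{align}
	\label{Qsize}
	Q(r)\asymp\cP(1/r).
\end{align}

We turn to the derivatives of $Q$. Let $\mathcal H$ be the closure of $\cB$ in the real space $L^2(w\,\dd\omega)$. Let $\hat F$ be the minimizer rescaled to unit norm, and write $\langle\cdots\rangle$ for an expectation value in $\hat F$. By (\ref{reproduce}), $F(0)$ is proportional to the inner product of $F$ with $\hat F$.

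The shift $r\to re^t$ leaves $\cB$ unchanged and multiplies the weight $1/\cP(x/r)$ by $\cP(k)/\cP(ke^{-t})$, where $k=x/r$. Let $T(t)$ be multiplication by this ratio followed by orthogonal projection onto $\mathcal H$. It is bounded, positive, and invertible. Minimizing the quadratic form of $T(t)$ at fixed $F(0)$ gives
\begin{align}
	\label{toeplitz}
	Q(re^t)/Q(r)=\langle T(t)^{-1}\rangle .
\end{align}
The first three $t$-derivatives of the ratio at $t=0$ are
\begin{align}
	a_1=n_1,\quad a_2=n_1^2-n_2,\quad a_3=n_1^3-3n_1n_2+n_3 .
\end{align}
Let $A_j$ be the corresponding projected operators. They are symmetric, with $\|A_j\|\le\sup|a_j|$.

Under (S2), the third-order Taylor remainder of the ratio is $O(t^3)$ uniformly in $k$ and $o(t^3)$ pointwise. Its expectation value is $o(t^3)$ by dominated convergence. Since $Q$ is $C^3$, the Neumann series for (\ref{toeplitz}) gives
\begin{align}
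	\dot Q/Q&=-\langle A_1\rangle,
	\nonumber\\
	\label{derivs}
	\ddot Q/Q&=2\langle A_1^2\rangle-\langle A_2\rangle,
	\\
	\dddot Q/Q&=-6\langle A_1^3\rangle+6\langle A_1A_2\rangle-\langle A_3\rangle .
	\nonumber
\end{align}
The same argument at first order shows that the first line needs only (S1). It states that $-\dot Q/Q$ is the average of the tilt over the probability measure $\hat F^2w\,\dd\omega=\cK^2\dd\sigma/K$.

\medskip
\textit{Near Scale Invariance.} Suppose that $|n_1|\le b<3$ and $|n_2|,|n_3|\le M$ for all $k$. We call the spectrum \textit{locally flat} at time $r$ if, in addition,
\begin{align}
	\label{local}
	|n_1|,|n_2|,|n_3|\le\delta
	\quad\text{for}\quad L^{-1}\le kr\le L,
\end{align}
where $\theta\equiv\delta+L^{-1/2}$ is below a small threshold. This threshold, and the constants implied by $O(\cdot)$ in the estimates for this case, depend only on $b$ and $M$.

We need one numerical bound. The Weber--Schafheitlin integral gives
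\begin{align}
	\int x^{1/2}F_0^2\,\dd\omega
	=\frac{5\,\Gamma(\frac12)\Gamma(\frac{11}4)}
	{\sqrt2\,\Gamma(\frac34)^2\,\Gamma(\frac{13}4)}<2.64,
\end{align}
and $|F_0|\le1$ gives $\int_0^1x^{-1/2}F_0^2\dd\omega<0.01$. The sum is less than $e$. By Jensen's inequality,
\begin{align}
	\label{moment}
	\int x_+^\delta F_0^2\,\dd\omega\le e^{2\delta}
	\qquad(0\le\delta\le\tfrac12).
\end{align}

Choose $\eta=L^{-1/2}$. Inside the window $x_+\le L$ we have $w^{\pm1}\le x_+^\delta$. By (\ref{moment}), the window contributes at most $1+O(\theta)$ to each integral in (\ref{sandwich}). The region $x<1/L$ contributes $O(L^{-2})$, by (\ref{ratio}). So does $x>L$, because there $|\chi(\eta x)|\le C_nx^{-n/2}$ for every $n$.

Split the minimum as $\Lambda=\Lambda_{\rm in}+\Lambda_{\rm out}$, according to whether $x$ lies in the window. The upper bound in (\ref{sandwich}), and Cauchy--Schwarz applied to the two parts of (\ref{dual}), give
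\begin{align}
	\Lambda_{\rm in}+\Lambda_{\rm out}&\le1+O(\theta),
	\nonumber\\
	1&\le[1+O(\theta)]\Lambda_{\rm in}^{1/2}+O(L^{-1})\Lambda_{\rm out}^{1/2}.
\end{align}
Hence $\Lambda=1+O(\theta)$ and $\Lambda_{\rm out}=O(\theta)$.

The minimizer thus has weight $O(\theta)$ outside the window, so $\langle A_j\rangle$ and $\|a_j\hat F\|^2$ are $O(\theta)$. We also have $|\langle A_1A_j\rangle|\le\|a_1\hat F\|\|a_j\hat F\|$ and $|\langle A_1^3\rangle|\le b\|a_1\hat F\|^2$. Every line of (\ref{derivs}) is therefore $O(\theta)$, and
\begin{align}
	\label{localY}
	Y=\cP(1/r)[1+O(\theta)],
	\quad
	\tfrac12r^2V=1+O(\theta).
\end{align}

The constants become explicit if the spectrum is \textit{globally flat}, meaning $|n_1|,|n_2|,|n_3|\le\delta\le1/20$ for all $k$. Since $F_0=O(x^{-3})$, we may let $\eta\to0$ in (\ref{sandwich}) by dominated convergence. Then (\ref{moment}) gives $|\ln\Lambda|\le2\delta$. The three lines of (\ref{derivs}) are bounded in modulus by $\delta$, $\delta+3\delta^2\le1.15\delta$, and $\delta+9\delta^2+13\delta^3\le1.5\delta$. As $Y\ge0.99\,Q$, we find at all times
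\begin{gather}
	|\ln[Y/\cP(1/r)]|\le2.21\delta,
	\quad
	|\dot Y/Y|\le1.25\delta,
	\nonumber\\
	\label{globalY}
	|\ddot Y/Y|\le1.5\delta,
	\quad
	|\ln(\tfrac12r^2V)|\le1.42\delta .
\end{gather}

\section{\label{reg}Adiabatic Regularization of Power Spectrum}

\subsection{Derivation of the Subtraction Term}

The WKB expansion of the mode function, truncated at second adiabatic order, gives \cite{AKNN,AK}
\begin{align}
	|\mathcal R_k^{(s)}|^2&=\frac1{2kc_sz^2}
	\bigg[1+\frac{U}{2k^2c_s^2}\bigg],
	\nonumber\\
	U&\equiv\frac{\partial_\tau^2z}{z}+\frac{\partial_\tau^2c_s}{2c_s}
	-\frac{3(\partial_\tau c_s)^2}{4c_s^2}.
\end{align}
Applying $\dd/\dd r=-c_s^{-1}\partial_\tau$ twice to $q=z\sqrt{c_s}$ shows that $U=c_s^2V$. Without any slow-roll expansion, then,
\begin{align}
	\label{sub}
	\Ds(k,r)=\frac{k^2+V/2}{4\pi^2q^2}.
\end{align}

Equation (\ref{potential}) supplies $V$, and it remains to find $q=\psi/s$. From $(1/s)'=-\psi^{-2}$ we have
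\begin{align}
	\label{sInt}
	\frac1{s(r)}=B+\int_r^\infty\frac{\dd\tilde r}{\psi^2},
	\qquad
	B\equiv\frac1{s(\infty)}\ge0 .
\end{align}
The constant $B$ labels the known family of backgrounds that share one $V$ \cite{Wands,Starobinsky}. It is zero whenever $q$ stays bounded in the far past, and $Bs\to0$ at late times in every case. Defining
\begin{align}
	\label{Z}
	Z(r)\equiv3\int_1^\infty\frac{\dd\lambda}{\lambda^4}\,\frac{Y(r)}{Y(\lambda r)},
\end{align}
we find from (\ref{psi}) and (\ref{sInt}) that $(2\pi q)^{-1}=(1-Bs)\,r\sqrt Y/Z$. The subtraction term is therefore
\begin{widetext}
\begin{align}
	\label{exact}
	\Ds(k,r)=(1-Bs)^2\,\frac{Y}{Z^2}
	\bigg[k^2r^2+1+\frac{3\dot Y}{4Y}+\frac{\ddot Y}{4Y}-\frac{\dot Y^2}{8Y^2}\bigg].
\end{align}
\end{widetext}
This expression is exact. Once $B$ is given, everything in it is fixed by the ``bare'' spectrum through (\ref{scaled}).

As a check, take $q\propto r^{1/2-\nu}$ with $0<\nu<3$, for which $\cP\propto k^{3-2\nu}$ and $B=0$. The minimizer is proportional to $x^{-\nu-1}$ times the Bessel function of order $\nu+1$. One finds $\Lambda=4^{\nu+1}\Gamma(\nu+2)^2/[45\pi(\nu+1)]$, $Y=2(\nu+1)Q/5$, and $Z=3/(2\nu)$. Equation (\ref{exact}) becomes
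\begin{align}
	\Ds=\frac{2\pi\,\cP(1/r)}{4^\nu\Gamma(\nu)^2}
	\Big[k^2r^2+\tfrac12\big(\nu^2-\tfrac14\big)\Big].
\end{align}
This is what (\ref{sub}) and the Hankel mode functions give directly, and its time dependence agrees with Ref.~\cite{Pla}.

\subsection{The Regularized Power Spectrum}

Since $\Db\to\cP(k)$, the null effect is the statement that $\Ds(k,r)\to0$ as $r\to0$ for every $k$.

We first determine the late-time size of $q$, using only (S1). Choose $k_1$ such that $|n_1|\le b$ for $k>k_1$. By (\ref{Dbound}), the probability measure $\cK^2\dd\sigma/K$ gives the range $k<k_1$ a weight of at most $Ke^{2k_1^2\mu}\sigma([0,k_1])$. This tends to zero with $r$. The first line of (\ref{derivs}) then gives $|\dot Q/Q|\le3$ for $r$ below some $r_1$, and there $Y\asymp Q\asymp\cP(1/r)$.

For $r<r_1/2$, Eqs.~(\ref{psi}) and (\ref{ratio}) with $b<3$ imply
\begin{align}
	\frac1{s(r)}-\frac1{s(r_1)}
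	\asymp\int_r^{r_1}\frac{\dd\tilde r}{\tilde r^4\cP(1/\tilde r)}
	\asymp\frac1{r^3\cP(1/r)} .
\end{align}
The right side diverges as $r\to0$. Hence $s\asymp r^3\cP(1/r)$, and from $q=\psi/s$,
\begin{align}
	\label{qsize}
	\frac1{r^2q^2}\asymp\cP(1/r)\qquad(r\to0).
\end{align}

Now suppose that the null effect holds. Using (\ref{sub}) at two values of $k$, we find $1/q\to0$ and $q''/q^3\to0$. Given $\varepsilon>0$, choose $r_0$ such that $q''\le2\varepsilon^2q^3$ on $(0,r_0]$. At a point $r<r_0$ where $q'<0$, multiply this inequality by $-2q'$ and integrate up to the next zero of $q'$ or to $r_0$, whichever comes first. The result is $q'(r)^2\le q'(r_0)^2+\varepsilon^2q(r)^4$, so
\begin{align}
	(1/q)'\le\varepsilon+|q'(r_0)|/q^2 .
\end{align}
This holds trivially where $q'\ge0$ as well. Integrating from $r=0$ gives $\limsup_{r\to0}1/(rq)\le\varepsilon$. Since $\varepsilon$ is arbitrary, (\ref{qsize}) shows that $\cP(1/r)\to0$.

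For the converse, assume (S2). All three ratios in (\ref{derivs}) are then bounded. As $Y\asymp Q$ at late times, (\ref{potential}) shows that $r^2V$ is bounded too. Equations (\ref{sub}) and (\ref{qsize}) give
\begin{align}
	\label{upper}
	|\Ds(k,r)|\le C(1+k^2r^2)\,\cP(1/r)
\end{align}
for all $k$ and all small $r$.

This proves our first result. \textit{For any background obeying (\ref{B1}) and (\ref{B2}) whose spectrum obeys (S1) and (S2),}
\begin{align}
	\label{criterion}
	\lim_{r\to0}\Dr(k,r)=\cP(k)\ \text{ for all }k
	\nonumber\\
	\Longleftrightarrow\quad
	\lim_{k\to\infty}\cP(k)=0 .
\end{align}
\textit{The forward implication does not need (S2).}

For flat spectra we can find the value of the subtraction term, once $Z$ is estimated. In the locally flat case $|n_1|\le b$ everywhere, so $Y\asymp\cP(1/r)$ at all times. For $1\le\lambda\le L$, condition (\ref{local}) holds at time $\lambda r$ with $L$ replaced by $L/\lambda$. Hence
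\begin{align}
	\bigg|\ln\frac{Y(\lambda r)}{\cP(1/\lambda r)}\bigg|
	\le C\big(\delta+\sqrt{\lambda/L}\,\big).
\end{align}
This follows from (\ref{localY}) when the bracket is below the threshold, and from $Y\asymp\cP$ otherwise. It gives $|Y(r)/Y(\lambda r)-1|\le C\theta\lambda$ on this range. For $\lambda>L$ the ratio is at most $CL^\delta(\lambda/L)^b$, which contributes $O(L^{\delta-3})$ to (\ref{Z}). Thus $Z=1+O(\theta)$.

In the globally flat case, (\ref{globalY}) places $Y(r)/Y(\lambda r)$ between $\lambda^{-1.25\delta}$ and $\lambda^{1.25\delta}$, so $|\ln Z^2|\le0.86\delta$. The logarithmic errors in (\ref{exact}) add up to at most $(2.21+0.86+1.42)\delta<5\delta$.

This proves our second result. \textit{For every $k$,}
\begin{widetext}
\begin{align}
	\label{tracking}
	\Dr(k,r)=\Db(k,r)-(1-Bs)^2\,(1+k^2r^2)\,\cP(1/r)\,e^{\vartheta},
	\qquad
	|\vartheta|\le
	\begin{cases}
		C(b,M)\,(\delta+L^{-1/2}) & \text{if locally flat at time } r,\\
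		5\delta & \text{if globally flat.}
	\end{cases}
\end{align}
\end{widetext}
This is the precise form of (\ref{preview}). The error bound does not depend on how long ago the mode $k$ left the horizon. The local version allows inflation to end at a finite time, where $\cP$ turns over to $k^2$ in the ultraviolet. The simplest example is de Sitter space cut off at $\tau_f$, with $\cP\propto1+k^2\tau_f^2$.

Let us compare these results with earlier ones. If $\cP$ is exactly constant, (\ref{rigid}) gives $|f_k|^2=1+1/(kr)^2$. Then $\Db$ coincides with (\ref{sub}), and
\begin{align}
	\Dr(k,r)=0\quad\text{for all $k$ and $r$}.
\end{align}
Parker's de Sitter cancellation \cite{Parker} thus occurs in \textit{every} model of our class with a flat spectrum, whatever its coupling or speed of sound. Starobinsky's solution with an infinite inflationary stage \cite{Starobinsky} is a canonical example. Scale invariance therefore cannot be the sufficient condition suggested in Ref.~\cite{AK}.

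The decay found in Ref.~\cite{AK} is consistent with (\ref{tracking}). In the notation of that paper, the leading spectrum is $H^2/(8\pi^2\tilde\epsilon c_sp_2)$, and the condition on the speed of sound is $\delta_1=2\epsilon-\alpha_s$. Differentiation gives
\begin{align}
	1-n_s=2\epsilon+\tilde\epsilon_2-\delta_1+\beta_2
	=\tilde\epsilon_2+\alpha_s+\beta_2 .
\end{align}
(The term $\tilde\epsilon_2$ is absent from the tilt as printed there.) With $\beta_2$ neglected, this is the decay rate $\tilde\epsilon_2+\alpha_s$ obtained in that paper. Its positivity is the assumption of a red tilt.

Near scale invariance in fact limits how fast the decay can be. For a globally flat spectrum with $B=0$, Eq.~(\ref{tracking}) gives, for $kr\le1$,
\begin{align}
	\Ds(k,r)\ge e^{-5\delta}(kr)^{\delta}\,\cP(k).
\end{align}
For $\delta=0.035$ and $kr=e^{-50}$, at least $14\%$ of the frozen power is still being subtracted. The estimate of $10$--$25\%$ made in Ref.~\cite{Pla} for constant parameters is thereby complemented by a bound valid for all such spectra.

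Finally, our estimates also apply to schemes that soften the subtraction in the infrared. Suppose that for $kr\le1$ the subtraction term is bounded by $Ck^2(1+r^2|V|)/q^2$. The scheme of Ref.~\cite{Duran} is of this type when its $\nu^2-1/4$ is read as $r^2V$. Under (S1) and (S2), such a term is at most $Ck^2r^2\cP(1/r)$ at late times. It vanishes whenever $\cP(k)=o(k^2)$, which extends the conclusion of Ref.~\cite{Duran} beyond slow roll.

\section{\label{conclude}Concluding Remarks}

We have shown that the adiabatic subtraction term is determined by the ``bare'' spectrum, apart from a transient. Under (S1) and (S2), it disappears at late times exactly when that spectrum vanishes in the ultraviolet. For a nearly flat spectrum, the subtraction removes from each superhorizon mode the power of the mode currently crossing the sound horizon. The coupling to curvature and the speed of sound matter only through the spectrum they produce. This supplies the general condition sought in Ref.~\cite{Alinea}, for both scalar and tensor modes.

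These statements concern linear perturbations of one field in the Bunch--Davies state. They do not decide which subtraction scheme is physical. They also do not cover an epoch in which $z$ passes through zero, as it does during inflaton oscillations, or in which modes re-enter the horizon and spoil (S1). A subtraction term that survives inflation may still decay afterwards, as it does in the transitions studied in Ref.~\cite{Pla}. Our results therefore do not by themselves imply a change in the predictions for the microwave background.

Two questions seem worth pursuing. We have not determined how far (S2) can be weakened, which matters for spectra with persistent rapid oscillations. It would also be useful to have a matrix version of the minimum principle, which could extend the criterion to several fields.

\begin{thebibliography}{99}

\bibitem{Inflation} A.~A. Starobinsky, Phys. Lett. B \textbf{91}, 99 (1980); A.~H. Guth, Phys. Rev. D \textbf{23}, 347 (1981); A.~D. Linde, Phys. Lett. B \textbf{108}, 389 (1982).

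\bibitem{Mukhanov} V.~F. Mukhanov and G.~V. Chibisov, JETP Lett. \textbf{33}, 532 (1981).

\bibitem{Adiabatic} L. Parker and S.~A. Fulling, Phys. Rev. D \textbf{9}, 341 (1974); L. Parker and D. Toms, \textit{Quantum Field Theory in Curved Spacetime} (Cambridge University Press, 2009).

\bibitem{Parker} L. Parker, arXiv:hep-th/0702216.

\bibitem{Agullo} I. Agull\'o, J. Navarro-Salas, G.~J. Olmo, and L. Parker, Phys. Rev. Lett. \textbf{103}, 061301 (2009).

\bibitem{Critics} F. Finelli, G. Marozzi, G.~P. Vacca, and G. Venturi, arXiv:0707.1416; R. Durrer, G. Marozzi, and M. Rinaldi, Phys. Rev. D \textbf{80}, 065024 (2009); M. Bastero-Gil, A. Berera, N. Mahajan, and R. Rangarajan, arXiv:1302.2995.

\bibitem{Markkanen} T. Markkanen, JCAP \textbf{05} (2018) 001, arXiv:1712.02372.

\bibitem{Ferreiro} A. Ferreiro and F. Torrenti, Phys. Lett. B \textbf{840}, 137868 (2023).

\bibitem{Urakawa} Y. Urakawa and A.~A. Starobinsky, in \textit{Proceedings of the 19th Workshop on General Relativity and Gravitation in Japan} (2009).

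\bibitem{AKNN} A.~L. Alinea, T. Kubota, Y. Nakanishi, and W. Naylor, arXiv:1503.08073.

\bibitem{Alinea} A.~L. Alinea, arXiv:1607.05328.

\bibitem{AK} A.~L. Alinea and T. Kubota, arXiv:1709.06450.

\bibitem{Pla} S. Pla and B.~A. Stefanek, arXiv:2402.14910.

\bibitem{Duran} C. Dur\'an Romero, L.~J. Garay, M. Mart\'in-Benito, and R.~B. Neves, arXiv:2606.20915.

\bibitem{Habib} S. Habib, K. Heitmann, and G. Jungman, arXiv:astro-ph/0409599.

\bibitem{Mastache} J. Mastache, F. Zago, and A. Kosowsky, arXiv:1611.03957; J. Mastache and A. Hurtado, arXiv:2606.06900.

\bibitem{Joy} M. Joy, E.~D. Stewart, J.-O. Gong, and H.-C. Lee, JCAP \textbf{04} (2005) 012, arXiv:astro-ph/0501659.

\bibitem{Krein} L. de Branges, \textit{Hilbert Spaces of Entire Functions} (Prentice-Hall, 1968); H. Dym and H.~P. McKean, \textit{Gaussian Processes, Function Theory, and the Inverse Spectral Problem} (Academic Press, 1976).

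\bibitem{Kotani} S. Kotani, Rep. Math. Phys. \textbf{59}, 305 (2007).

\bibitem{Kasahara} Y. Kasahara and S. Watanabe, Kyoto J. Math. \textbf{50}, 623 (2010).

\bibitem{Toeplitz} R.~V. Bessonov and R.~V. Romanov, arXiv:1509.08117; N. Makarov and A. Poltoratski, arXiv:2204.08395.

\bibitem{MNT} A. M\'at\'e, P. Nevai, and V. Totik, Ann. Math. \textbf{134}, 433 (1991).

\bibitem{KYY} T. Kobayashi, M. Yamaguchi, and J. Yokoyama, Prog. Theor. Phys. \textbf{126}, 511 (2011).

\bibitem{Khoury} J. Khoury and F. Piazza, JCAP \textbf{07} (2009) 026.

\bibitem{Chadan} K. Chadan and P.~C. Sabatier, \textit{Inverse Problems in Quantum Scattering Theory} (Springer, 1977).

\bibitem{Koosis} P. Koosis, \textit{Introduction to $H_p$ Spaces}, 2nd ed. (Cambridge University Press, 1998).

\bibitem{Starobinsky} A.~A. Starobinsky, arXiv:astro-ph/0507193.

\bibitem{Wands} D. Wands, arXiv:gr-qc/9809062.

\end{thebibliography}

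\end{document}
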